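\documentclass[11pt,oneside]{amsart}

\usepackage[hmargin=2.4cm,vmargin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cz}{\mathbb C}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\conx}{\mathrm{con}^{\times}\,}

\begin{document}

\title{K-theory for generalized Lamplighter groups via an explicit KK-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

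\begin{abstract}
We give a short direct proof of Li's K-theory formula for the reduced C*-algebras of generalized Lamplighter groups. The proof makes no use of the Baum-Connes conjecture, so the formula holds for every countable acting group.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $\Sigma$ and a countable group $\Gamma$, the generalized Lamplighter group is the wreath product $\Sigma \wr \Gamma = (\bigoplus_\Gamma \Sigma) \rtimes \Gamma$, in which $\Gamma$ permutes the summands by left translation. The K-theory of $C^*_\lambda(\Sigma \wr \Gamma)$ was determined in \cite{FPV} for $\Gamma = \Zz$ and in \cite{Poo} for free groups. Building on \cite{CEL}, Li \cite{Li} determined it whenever $\Gamma$ satisfies the Baum-Connes conjecture with coefficients.

In this note we derive Li's formula from two explicit Kasparov cycles, which are shown to be mutually inverse by rotations. The hypothesis on $\Gamma$, which fails for some groups \cite{HLS}, turns out to be unnecessary.

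We state the result in the notation of \cite{Li}. Write $\conx \Sigma$ for the set of conjugacy classes of $\Sigma$ other than $\{1\}$, and $\cC$ for the set of finite subgroups of $\Gamma$ up to conjugacy. Let $C \subseteq \Gamma$ be a finite subgroup, with normalizer $N_C$. A non-empty finite set $X \subseteq C \backslash \Gamma$ belongs to $F(C)$ if there is no finite subgroup $D \supsetneq C$ such that $X$ is the preimage of a subset of $D \backslash \Gamma$. Left multiplication makes $F(C)$ an $N_C$-set. The union of the cosets in $X$ is denoted by $C \cdot X$. The group $C$ acts by left translation on functions $\varphi$ defined on $C \cdot X$, with stabilizers $\Stab_C(\varphi)$.

\begin{theorem}
\label{THM:main}
For every finite group $\Sigma$ and every countable group $\Gamma$,
\[
 K_*(C^*_\lambda(\Sigma \wr \Gamma)) \cong K_*(C^*_\lambda(\Gamma)) \oplus \Bigg( \bigoplus_{[C] \in \cC} \ \bigoplus_{[X] \in N_C \backslash F(C)} \ \bigoplus_{[\varphi] \in C \backslash ((\conx \Sigma)^{C \cdot X})} K_*(C^*_\lambda(\Stab_C(\varphi))) \Bigg),
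\]
where each sum runs over a set of representatives.
\end{theorem}

The two consequences drawn in \cite{Li} therefore also hold unconditionally. Let $\FIN$ be the $\Gamma$-set of finite subsets of $\Gamma$, and put $\FIN^\times = \FIN \setminus \{\emptyset\}$.

\begin{corollary}
\label{COR:K1}
The inclusion $\Gamma \subseteq \Sigma \wr \Gamma$ induces an isomorphism $K_1(C^*_\lambda(\Gamma)) \cong K_1(C^*_\lambda(\Sigma \wr \Gamma))$.
\end{corollary}

\begin{corollary}
\label{COR:tf}
If $\Gamma$ is torsion-free, then
\[
 K_*(C^*_\lambda(\Sigma \wr \Gamma)) \cong K_*(C^*_\lambda(\Gamma)) \oplus \Bigg( \bigoplus_{[X] \in \Gamma \backslash \FIN^\times} \ \bigoplus_{(\conx \Sigma)^X} K_*(\Cz) \Bigg).
\]
\end{corollary}

Here is the plan. Let $B$ be the augmentation ideal of $A = C^*_\lambda(\Sigma)$. The inclusions $\bigotimes_F B \subseteq \bigotimes_\Gamma A$ define a $KK^\Gamma$-class
\[
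 \alpha \colon \ \bigoplus_{F \in \FIN} \bigotimes_F B \longrightarrow \bigotimes_\Gamma A.
\]
We write down an inverse $\beta$. Its operator is Clifford multiplication by a unit vector $\xi_F \in \Rz^F$ on the exterior algebra of $\Cz^F$, for each $F$. The only estimate in the proof concerns the choice of these vectors. Once $\alpha$ is invertible, the formula follows by listing orbits.

The class $\alpha$ is not new. It comes from \cite{CEL} in the commutative case, and from Chakraborty, Echterhoff, Kranz and Nishikawa \cite[\S~2]{CEKN} in general. Their proof of Li's formula is the closest to ours. Both \cite{Li} and \cite{CEKN} restrict to the finite subgroups of $\Gamma$, pass to inductive limits, and return to $\Gamma$ through the Baum-Connes conjecture and the Going-Down principle of \cite{CEO}. In addition, \cite{Li} uses the K-theory formula of \cite{CEL}, and \cite{CEKN} uses equivariant tensor powers of $KK$-classes, following Izumi \cite{Izu}. The cycle $\beta$ replaces all of these steps, and we need only the basic formalism of \cite{Kas}.

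We have not found $\beta$ in the literature, but its ingredients have precedents. For finitely many tensor factors, an inverse modelled on the binomial expansion appears in algebraic K-theory in \cite[\S~3]{KN}. Clifford multiplication by vectors that are equivariant only at infinity is familiar from Kasparov's dual Dirac element \cite{Kas}. Giving infinitely many Clifford generators weights that tend to infinity is a device from \cite{HKT,HK}. The final count of orbits is Li's, and we include it for completeness.

\section{A KK-equivalence for Bernoulli shifts and generalized Lamplighter groups}

Throughout, $\Gamma$ is a countable group and $A = \Cz \oplus B$, where $B = M_{k_1} \oplus \dots \oplus M_{k_n}$. Thus $A$ is the unitization of $B$. Let $\cA = \bigotimes_\Gamma A$, with the shift action, and write $b_x \in \cA$ for the copy of $b \in B$ in the factor $x \in \Gamma$. For $F \in \FIN$, let $B_F = \bigotimes_F B \subseteq \cA$. Its unit is $p_F = \prod_{x \in F} p_x$, where $p$ is the unit of $B$. In particular, $B_\emptyset = \Cz 1$ and $p_\emptyset = 1$. We compare $\cA$ with the external $c_0$-direct sum
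\[
 \cB = \bigoplus_{F \in \FIN} B_F,
\]
on which $\gamma \in \Gamma$ acts by the shifts $B_F \to B_{\gamma F}$.

Our references for $KK^\Gamma$ are \cite[\S\S~2--3]{Kas} and \cite[\S\S~18, 20]{Bla}. Recall that a cycle $(\cE,\rho,T)$ consists of a countably generated graded $\Gamma$-Hilbert module, an equivariant representation by even operators, and an odd operator, here always self-adjoint, such that
\[
 [T,\rho(a)], \qquad \rho(a)(T^2-1), \qquad \rho(a)(\gamma T \gamma^{-1} - T)
\]
are compact for all $a$ and $\gamma$. If they all vanish, the cycle is degenerate and has class zero. We use the following standard observation twice.

\begin{lemma}
\label{LEM:zero}
A cycle $(\cE,\rho,T)$ has class zero if there is an odd, $\Gamma$-invariant, self-adjoint unitary $U$ on $\cE$ which commutes with $\rho$ and anticommutes with $T$.
\end{lemma}

\begin{proof}
Replacing $T$ by $(\cos\theta) T + (\sin\theta) U$ multiplies the three expressions above by $\cos\theta$, $\cos^2\theta$ and $\cos\theta$, respectively. For $0 \le \theta \le \pi/2$, this is a homotopy to a degenerate cycle.
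\end{proof}

Next we choose the vectors $\xi_F$. We regard $\Rz^F \subseteq \Cz^F$ as subspaces of $\ell^2(\Gamma)$, which carries the left regular representation. The notation $F \to \infty$ means that $F$ leaves every finite subset of $\FIN$.

\begin{lemma}
\label{LEM:xi}
There are unit vectors $\xi_F \in \Rz^F$, for $F \in \FIN^\times$, such that for all $\gamma, x \in \Gamma$,
\[
 \|\gamma \xi_F - \xi_{\gamma F}\| \to 0 \quad \text{and} \quad \|\xi_{F \cup \{x\}} - \xi_F\| \to 0 \qquad \text{as } F \to \infty.
\]
\end{lemma}

\begin{proof}
Enumerate $\Gamma = \{g_1, g_2, \dots\}$, and let $\ell(x)$ be the least value of $1 + j_1 + \dots + j_m$ over all expressions $x = g_{j_1}^{\pm 1} \cdots g_{j_m}^{\pm 1}$. Then $\ell \ge 1$, the sets $\{\ell \le R\}$ are finite, and $|\ell(\gamma x) - \ell(x)| \le \ell(\gamma)$. Put
\[
 w_F = \sum_{x \in F} \ell(x) \delta_x, \qquad \xi_F = w_F / \|w_F\|.
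\]
As $F \to \infty$, we have $\|w_F\| \ge \max_F \ell \to \infty$. Since $|F| \le |\{\ell \le R\}| + \|w_F\|^2 / R^2$ for every $R > 0$, it follows that $|F| / \|w_F\|^2 \to 0$. The normalizations of two non-zero vectors $w, w'$ are at distance at most $2\|w - w'\| / \|w\|$. Hence
\[
 \|\gamma \xi_F - \xi_{\gamma F}\| \le \frac{2 \ell(\gamma) |F|^{1/2}}{\|w_F\|} \to 0, \qquad \|\xi_{F \cup \{x\}} - \xi_F\| \le \frac{2 \ell(x)}{\|w_F\|} \to 0. \qedhere
\]
\end{proof}

Let $\Lambda(F)$ be the exterior algebra of $\Cz^F$, viewed as a Hilbert space graded by parity. For $\xi \in \Cz^F$, let $c(\xi)$ be the sum of exterior multiplication by $\xi$ and its adjoint. It is odd, self-adjoint and real-linear in $\xi$, and
\[
 c(\xi) c(\eta) + c(\eta) c(\xi) = 2 \operatorname{Re} \langle \xi, \eta \rangle.
\]
In particular, $\|c(\xi)\| = \|\xi\|$. For $F \ne \emptyset$, we apply $c$ to a purely imaginary constant vector and set
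\[
 u_F = c \Big( i\, |F|^{-1/2} \sum_{x \in F} \delta_x \Big).
\]
This is an odd self-adjoint unitary on $\Lambda(F)$, and
\begin{equation}
\label{EQ:u}
 \gamma u_F \gamma^{-1} = u_{\gamma F}, \qquad u_F\, c(\xi) = - c(\xi)\, u_F \quad \text{for all } \xi \in \Rz^F,
\end{equation}
where $\gamma \colon \Lambda(F) \to \Lambda(\gamma F)$ is the unitary induced by translation.

Put $\xi_\emptyset = 0$. Define a graded $\Gamma$-Hilbert space $H$ and an operator $T$ on it by
\[
 H = \bigoplus_{F \in \FIN} H_F, \qquad H_F = \Lambda(F), \qquad T = \bigoplus_{F \in \FIN} c(\xi_F).
\]
For $x \in \Gamma$, let $v_x$ be the operator on $H$ whose restriction to $H_F$ is the natural embedding $H_F \to H_{F \cup \{x\}}$ if $x \notin F$, and zero if $x \in F$. It is an even partial isometry with $v_x^2 = 0$ and $\gamma v_x \gamma^{-1} = v_{\gamma x}$. It commutes with $v_y$ and $v_y^*$ for $y \ne x$. To see this, order $\Gamma$ and let $e_{F,S} \in H_F$, for $S \subseteq F$, be the basis of ordered wedge products. Then $v_x e_{F,S} = e_{F \cup \{x\},S}$ if $x \notin F$, and $v_x^* e_{F,S} = e_{F \setminus \{x\},S}$ if $x \in F \setminus S$, while all other values are zero.

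Lemma~\ref{LEM:xi} shows that
\begin{equation}
\label{EQ:cpt}
 1 - T^2, \qquad \gamma T \gamma^{-1} - T, \qquad [T, v_x] \qquad \text{are compact.}
\end{equation}
Indeed, the first operator is the projection onto $H_\emptyset = \Cz$. The second acts on $H_{\gamma F}$ as $c(\gamma \xi_F - \xi_{\gamma F})$. The third vanishes on $H_F$ if $x \in F$, and otherwise maps it to $H_{F \cup \{x\}}$ by $c(\xi_{F \cup \{x\}} - \xi_F) v_x$. So the last two are direct sums of finite-dimensional blocks whose norms tend to zero.

For $t \in [0,1]$, consider the projections
\[
 r_x(t) = (1-t)\, v_x v_x^* + \sqrt{t(1-t)}\, (v_x + v_x^*) + t\, v_x^* v_x.
\]
They commute for different $x$, and by \eqref{EQ:cpt} they commute with $T$ modulo compact operators. For $t = 0$ and $t = 1$ they preserve each $H_F$, and
\begin{equation}
\label{EQ:ends}
 r_x(0)|_{H_F} = \begin{cases} \text{projection onto } \Lambda(F \setminus \{x\}) & \text{if } x \in F, \\ 0 & \text{if } x \notin F, \end{cases}
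 \qquad
 r_x(1)|_{H_F} = \begin{cases} 0 & \text{if } x \in F, \\ 1 & \text{if } x \notin F. \end{cases}
\end{equation}
The homomorphisms $b \mapsto b_x \otimes r_x(t)$, $x \in \Gamma$, extend to commuting unital representations of $A$ on the Hilbert $\cA$-module $\cA \otimes H$. So there is a unital equivariant representation $\rho_t$ of $\cA$ on this module with
\[
 \rho_t(b_x) = b_x \otimes r_x(t) \qquad (b \in B,\ x \in \Gamma).
\]
For every $a \in \cA$, the operator $\rho_t(a)$ is norm continuous in $t$ and $[1 \otimes T, \rho_t(a)] \in \cA \otimes \cK(H)$, because this holds for the generators $1$ and $b_x$.

We can now define the two cycles. The first lives on the Hilbert $\cA$-module $\cP = \bigoplus_F p_F \cA$. Letting $B_F$ act on the summand $p_F \cA$ by left multiplication gives an equivariant homomorphism $\mu \colon \cB \to \cK(\cP)$. The second lives on the Hilbert $\cB$-module $\cE = \bigoplus_F B_F \otimes H_F$. By \eqref{EQ:ends}, $\rho_0$ preserves each $B_F \otimes H_F$, so it defines a unital equivariant representation $\rho$ of $\cA$ on $\cE$. An operator on $\cE$ is compact if its norms on these finite-dimensional summands tend to zero. By \eqref{EQ:cpt}, this applies to $1 \otimes (1 - T^2)$, to $1 \otimes (\gamma T \gamma^{-1} - T)$ and to $[1 \otimes T, \rho(b_x)] = b_x \otimes [T, r_x(0)]$. We obtain classes
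\[
 \alpha = [\cP, \mu, 0] \in KK^\Gamma(\cB, \cA), \qquad \beta = [\cE, \rho, 1 \otimes T] \in KK^\Gamma(\cA, \cB).
\]

\begin{proposition}
\label{PROP:KK}
We have $\beta \otimes_{\cB} \alpha = 1_{\cA}$ and $\alpha \otimes_{\cA} \beta = 1_{\cB}$.
\end{proposition}

\begin{proof}
Since $\cB$ acts on $\cP$ by compact operators, $\beta \otimes_{\cB} \alpha$ is obtained by tensoring the cycle for $\beta$ with $\cP$. Multiplication identifies $\cE \otimes_{\cB} \cP$ with the complemented submodule
\[
 \cM = \bigoplus_F p_F \cA \otimes H_F \subseteq \cA \otimes H,
\]
and so $\beta \otimes_{\cB} \alpha = [\cM, \rho_0, 1 \otimes T]$. Every $\rho_t$ preserves $\cM$, because
\[
 r_x(t) H_F \subseteq H_{F \cup \{x\}} \oplus H_{F \setminus \{x\}} \quad \text{and} \quad b_x p_F \cA \subseteq p_{F \cup \{x\}} \cA \subseteq p_{F \setminus \{x\}} \cA.
\]
Thus $(\cM, \rho_t, 1 \otimes T)$ is a homotopy of cycles, and we may replace $\rho_0$ by $\rho_1$. By \eqref{EQ:ends}, $\rho_1$ preserves each summand $p_F \cA \otimes H_F$ and acts there on the first tensor factor only. The summand $F = \emptyset$ is the identity cycle $(\cA, \mathrm{id}, 0)$. The sum of the others has class zero, by \eqref{EQ:u} and Lemma~\ref{LEM:zero} with $U = \bigoplus_{F \ne \emptyset} 1 \otimes u_F$. This proves the first equation.

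For the second, \eqref{EQ:ends} gives
\[
 \cP \otimes_{\cA} \cE = \bigoplus_{E \in \FIN} \rho(p_E) \cE = \bigoplus_{E \subseteq F} B_F \otimes \Lambda(F \setminus E),
\]
where $B_E \subseteq \cB$ acts on the summands $(E,F)$ by left multiplication on $B_F$. Consider the operator
\[
 T' = \bigoplus_{E \in \FIN} \rho(p_E) (1 \otimes T) \rho(p_E) = \bigoplus_{E \subseteq F} 1 \otimes c(\xi_F|_{F \setminus E}).
\]
It commutes with $\cB$. On each $\rho(p_E) \cE$, the operator $T'^2 - 1$ is compact because $[1 \otimes T, \rho(p_E)]$ is, and $\gamma T' \gamma^{-1} - T'$ is a compression of the compact operator $1 \otimes (\gamma T \gamma^{-1} - T)$. So $T'$ defines a cycle. It is also a $(1 \otimes T)$-connection, since $\rho(p_E) [1 \otimes T, \rho(a)]$ is compact for $a \in p_E \cA$. As the operator of $\alpha$ is zero, this cycle represents $\alpha \otimes_{\cA} \beta$ by the definition of the Kasparov product. The summands with $E = F$ form the identity cycle $(\cB, \mathrm{id}, 0)$. The sum of the others has class zero, by \eqref{EQ:u} and Lemma~\ref{LEM:zero} with $U = \bigoplus_{E \subsetneq F} 1 \otimes u_{F \setminus E}$.
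\end{proof}

It remains to read off the K-theory of the crossed product.

\begin{corollary}
\label{COR:A}
For every countable group $\Gamma$,
\[
 K_*(\cA \rtimes_r \Gamma) \cong K_*(C^*_\lambda(\Gamma)) \oplus \Bigg( \bigoplus_{[C] \in \cC} \ \bigoplus_{[X] \in N_C \backslash F(C)} \ \bigoplus_{[\varphi] \in C \backslash (\{1, \dots, n\}^{C \cdot X})} K_*(C^*_\lambda(\Stab_C(\varphi))) \Bigg).
\]
The first summand is embedded by the inclusion $C^*_\lambda(\Gamma) \subseteq \cA \rtimes_r \Gamma$.
\end{corollary}

\begin{proof}
Descent takes $KK^\Gamma$-equivalences to $KK$-equivalences of reduced crossed products \cite[Theorem~3.11]{Kas}. So $\alpha$ induces an isomorphism $K_*(\cB \rtimes_r \Gamma) \cong K_*(\cA \rtimes_r \Gamma)$.

Let $\Omega$ be the discrete $\Gamma$-set $\bigsqcup_{F \in \FIN} \{1, \dots, n\}^F$. For $\varphi \in \Omega$ with domain $F$, put $V_\varphi = \bigotimes_{x \in F} \Cz^{k_{\varphi(x)}}$. Then $\cB = \bigoplus_{\varphi \in \Omega} \End(V_\varphi)$. Relabelling tensor factors gives unitaries $V_\varphi \to V_{\gamma.\varphi}$, which define an action of $\Gamma$ on $\bigoplus_\varphi V_\varphi$ implementing the action on $\cB$. Hence $\cB$ is equivariantly Morita equivalent to $C_0(\Omega)$. Splitting $\Omega$ into orbits and using $C_0(\Gamma / L) \rtimes_r \Gamma \cong \cK(\ell^2(\Gamma / L)) \otimes C^*_\lambda(L)$ for subgroups $L \subseteq \Gamma$, we get
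\[
 K_*(\cA \rtimes_r \Gamma) \cong \bigoplus_{[\varphi] \in \Gamma \backslash \Omega} K_*(C^*_\lambda(\Stab_\Gamma(\varphi))).
\]
The empty function contributes $K_*(C^*_\lambda(\Gamma))$. This summand is embedded as claimed, because the restriction of $\alpha$ to $B_\emptyset = \Cz$ is the class of the unital inclusion $\Cz \to \cA$.

We sort the other orbits by their domains. The stabilizer of $F \in \FIN^\times$ acts freely on $F$, so it is finite. For a finite subgroup $C$, the map $X \mapsto C \cdot X$ is an $N_C$-equivariant bijection from the non-empty finite subsets of $C \backslash \Gamma$ to the $C$-invariant members of $\FIN^\times$. For $D \supseteq C$, the set $X$ is a preimage from $D \backslash \Gamma$ exactly when $C \cdot X$ is $D$-invariant. Thus $F(C)$ corresponds to the sets whose stabilizer equals $C$. The stabilizers along a $\Gamma$-orbit in $\FIN^\times$ form one conjugacy class $[C]$, and the members of the orbit with stabilizer $C$ form one $N_C$-orbit. So the sets $C \cdot X$, for $[C] \in \cC$ and $[X] \in N_C \backslash F(C)$, represent each orbit in $\FIN^\times$ exactly once. Finally, an element of $\Gamma$ which carries a function with domain $C \cdot X$ to a function with the same domain lies in $C$. Therefore the $\Gamma$-orbits in $\Omega$ over $[C \cdot X]$ correspond to the $C$-orbits in $\{1, \dots, n\}^{C \cdot X}$, and $\Stab_\Gamma(\varphi) = \Stab_C(\varphi)$ for $\varphi$ in this set.
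\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main} and Corollaries~\ref{COR:K1} and~\ref{COR:tf}]
Take $A = C^*_\lambda(\Sigma)$, with the summand $\Cz$ given by the trivial representation. Then $n$ is the number of non-trivial irreducible representations of $\Sigma$, which equals $|\conx \Sigma|$, and $C^*_\lambda(\Sigma \wr \Gamma) \cong \cA \rtimes_r \Gamma$. So Theorem~\ref{THM:main} is a special case of Corollary~\ref{COR:A}. The groups $\Stab_C(\varphi)$ are finite and contribute nothing to $K_1$, which gives Corollary~\ref{COR:K1}. If $\Gamma$ is torsion-free, then only $C = \{1\}$ occurs, with $N_C = \Gamma$ and $F(C) = \FIN^\times$. This gives Corollary~\ref{COR:tf}.
\end{proof}

\begin{remark}
Descent and the Morita equivalences above apply equally to full crossed products. Hence Theorem~\ref{THM:main} and its corollaries remain true with full group C*-algebras on both sides.
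\end{remark}

\end{document}
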